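# A short proof of Cobham's theorem for substitutions and their transducts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sprunger, Tune, Endrullis and Moss proved that non-erasing transducers preserve $\alpha$-substitutivity. Using Durand's Cobham theorem for substitutions, they deduced that an $\alpha$-substitutive and a $\beta$-substitutive sequence, with $\alpha,\beta$ multiplicatively independent, have only ultimately periodic common non-erasing transducts. We give a short proof of all of this, including Durand's theorem. It uses only textbook facts about matrices and Hilbert's basis theorem. Primitive, non-primitive and erasing substitutions are all treated by the same argument.

## 1. Introduction

Alphabets are finite, morphisms may erase letters, and a *coding* is a letter-to-letter morphism. Positions in words start at $0$. The *incidence matrix* $M$ of $h:A^*\to A^*$ has as its $(b,b')$ entry the number of occurrences of $b$ in $h(b')$.

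An infinite word $x$ is *$\alpha$-substitutive* if $x=\varphi(y)$, where

- $\varphi$ is a coding;
- $y=\lim_n h^n(a)$ for a morphism $h:A^*\to A^*$ and a letter $a\in A$;
- every letter of $A$ occurs in $y$;
- the incidence matrix of $h$ has spectral radius $\alpha$.

A *transducer* is a deterministic finite automaton that outputs a word at each transition. It is *non-erasing* if all these words are nonempty. Numbers $\alpha,\beta$ are *multiplicatively independent* if $\alpha^k=\beta^l$, with $k,l\in\mathbb Z$, forces $k=l=0$.

**Main Theorem** (Sprunger, Tune, Endrullis and Moss [15]). *Let $\alpha,\beta$ be multiplicatively independent real numbers. Every common non-erasing transduct of an $\alpha$-substitutive word and a $\beta$-substitutive word is ultimately periodic.*

This follows immediately from two statements, both of which we prove in full.

**Theorem A** [15]. *A non-erasing transduct of an $\alpha$-substitutive word is $\alpha$-substitutive.*

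**Theorem B** (Durand [11]). *If $\alpha,\beta$ are multiplicatively independent, a word that is both $\alpha$-substitutive and $\beta$-substitutive is ultimately periodic.*

### Previous proofs

Dekking [8] proved that infinite transducts of morphic words are morphic. Durand [11] showed that a non-erasing morphic image of an $\alpha$-substitutive word is $\alpha^k$-substitutive for some $k$. Theorem A is proved in [15] by two successive constructions, each with its own eigenvalue analysis. Related later work studies growth rates under the removal of erasing morphisms [6] and other properties preserved by transducers [3].

Most of the difficulty lies in Theorem B, which [15] quotes. It is the case of the Main Theorem in which both transducers are the identity. Cobham [7] proved it for substitutions of constant length. Durand proved it for primitive substitutions [9], then for a class of non-primitive ones [10], and finally in general [11]. The general proof builds on those earlier cases, on the bounded-gaps theorem of Durand and Rigo [12], on the elimination of erasing morphisms [5], and on the theory of return words and linear recurrence.

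Krebs [14] found a one-page proof of the constant-length case, which has since been extended to matrix bases [4]. It relies on the $n$th iterate cutting the word into blocks of equal length. The simplest complete proof of the Main Theorem that I know in the literature remains [15] together with [11] and its prerequisites.

### What is new

The three theorems are known; the contribution is their proof.

1. Theorem A is proved by one construction and a comparison of lengths, without eigenvectors. For a reader who quotes Theorem B, as [15] does, Section 2 is the entire proof of the Main Theorem.
2. Theorem B is proved directly, with none of the prerequisites listed above. The key is Proposition 3, which to my knowledge is new. It says that two families of factorisations with incommensurable limiting block lengths force ultimate periodicity.

We use three standard results:

- **Gelfand's formula:** $\|M^n\|^{1/n}$ tends to the spectral radius of $M$.
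- **Perron–Frobenius:** if a nonnegative matrix has spectral radius $\alpha>0$, then $\alpha$ is an eigenvalue, and every eigenvalue of modulus $\alpha$ is $\alpha$ times a root of unity.
- **Hilbert's basis theorem:** a polynomial ring over $\mathbb Z$ in finitely many variables is Noetherian.

Several ideas are borrowed. Annotating letters with state maps goes back to Dekking [8] (see also [2]). Letting the first letter of a block carry its whole image is from [15]. Producing local periods by three copying moves and then gluing them is modelled on Krebs [14]. Lemma 2 is a variant of Ehrenfeucht's compactness property, whose proof through Hilbert's theorem is due to Albert and Lawrence [1] and Guba [13]. Density of ratios of growth functions is also used in [12].

## 2. Transducers

### Two remarks on the definition

Let $h,a,y,\alpha$ be as in the definition. If a word $u$ contains every letter, then $|h^n(u)|$ lies between the sum of the entries of $M^n$ and $|u|$ times that sum. Some $h^m(a)$ contains every letter, so Gelfand's formula gives

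$$\alpha=\lim_n |h^n(u)|^{1/n}=\lim_n|h^n(a)|^{1/n}.\tag{1}$$

**We may assume that $h(a)$ begins with $a$.** This is usually part of the definition, but [15] does not require it, so here is the reduction. Since $h(h^n(a))\to y$, the morphism $h$ maps prefixes of $y$ to prefixes of $y$. Take a prefix $u$ containing every letter. Then $|h^n(u)|\to\infty$, so $h(u)=us$ with $s$ nonempty.

Let $\bar u$ be a copy of $u$ written with $|u|$ distinct new letters, coded like the originals. Send its first letter to $\bar us$ and its other letters to the empty word $\varepsilon$. For $n\ge1$, the $n$th iterate of its first letter is $\bar u\,s\,h(s)\cdots h^{n-1}(s)$, which has the same coding as $h^n(u)$. Delete the letters that never occur. By (1), the spectral radius is still $\alpha$.

From now on, then, each $h^n(a)$ is a prefix of $y$, and $h(y)=y$.

### Proof of Theorem A

Let $T$ be a non-erasing transducer with state set $Q$. Absorbing the coding into $T$, we must show that $T(y)$ is $\alpha$-substitutive.

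For $v,v'\in A^*$, write $v\equiv v'$ if $v$ and $v'$ induce the same map $Q\to Q$ under *every* transition table $\tau:Q\times A\to Q$. This relation is compatible with concatenation. It has finitely many classes $[v]$, since there are finitely many tables. Moreover, $v\equiv v'$ implies $h(v)\equiv h(v')$, because $(q,b)\mapsto\tau(q,h(b))$ is again a table.

The word that $T$ outputs on reading a letter $b$ after a word $v$ depends only on $([v],b)$. Let $\ell\ge1$ be its length. Introduce the block of new letters

$$E_v(b)=([v],b,1)\,([v],b,2)\cdots([v],b,\ell),$$

and let the coding $\pi$ send this block to that output, letter by letter. Extend $E_v$ to words by $E_v(ww')=E_v(w)E_{vw}(w')$. It depends only on $[v]$. With $E=E_\varepsilon$ we have, for a constant $C$,

$$\pi(E(w))=T(w),\qquad |w|\le |E(w)|\le C|w|.\tag{2}$$

Define a morphism $H$ on the finitely many new letters by

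$$H([v],b,1)=E_{h(v)}(h(b)),\qquad H([v],b,j)=\varepsilon\quad(j>1).$$

It is well defined because $[v]$ determines $[h(v)]$. Concatenating blocks gives $H(E(w))=E(h(w))$. For $a'=([\varepsilon],a,1)$ we therefore have

$$H^n(a')=E(h^n(a))\qquad(n\ge1).$$

These words begin with $a'$ and are prefixes of an infinite limit whose coding is $T(y)$. Restrict $H$ to the letters of this limit. By (1) and (2), its spectral radius is $\lim_n|E(h^n(a))|^{1/n}=\alpha$. ∎

## 3. Two lemmas on words

An integer $p\ge1$ is a *period* of a word $W$ if $W_i=W_{i+p}$ whenever both letters exist. If $W$ occurs at two different positions in another word, their distance is a period of $W$.

**Lemma 1** (cf. [14]). *If $uv$ has period $p$, $vw$ has period $q$, and $|v|\ge p+q$, then $W=uvw$ has period $p$.*

*Proof.* We show $W_i=W_{i-p}$ by induction on $i\ge p$. This is given for $i<|uv|$. Otherwise $i-p-q\ge|u|$, and

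$$W_i=W_{i-q}=W_{i-q-p}=W_{i-p},$$

where the middle equality is the induction hypothesis. ∎

**Lemma 2.** *Every set $S\subseteq A^*$ has a finite subset $S_0$ with the following property. For every morphism $f$ on $A^*$ and every infinite word $\xi$, if $f(s)\xi=\xi$ for all $s\in S_0$, then $f(s)\xi=\xi$ for all $s\in S$.*

*Proof.* In the polynomial ring over $\mathbb Z$ with variables $Z$ and $X_a,Y_a$ $(a\in A)$, define

$$P_\varepsilon=Z,\qquad P_{as}=X_a+Y_aP_s .$$

By Hilbert's basis theorem, the ideal generated by the polynomials $P_s-Z$, $s\in S$, is generated by those with $s$ in some finite $S_0\subseteq S$.

Given $f$ and $\xi$, identify the letters they use with distinct integers. For a finite or infinite word $w$, put $\langle w\rangle=\sum_i w_i\theta^i\in\mathbb Z[[\theta]]$. An infinite word is determined by its series, and $\langle vw\rangle=\langle v\rangle+\theta^{|v|}\langle w\rangle$. Hence the ring homomorphism

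$$X_a\mapsto\langle f(a)\rangle,\qquad Y_a\mapsto\theta^{|f(a)|},\qquad Z\mapsto\langle\xi\rangle$$

sends $P_s$ to $\langle f(s)\xi\rangle$. So $f(s)\xi=\xi$ exactly when $P_s-Z$ lies in its kernel. Since the kernel is an ideal, the lemma follows. ∎

## 4. Incommensurable factorisations force periodicity

**Proposition 3.** *Let $x$, $y\in A^\omega$ and $z\in B^\omega$ be infinite words. Let $f_k,g_k$ be morphisms with*

$$f_k(y)=x=g_k(z)\qquad(k=1,2,\dots).$$

*Suppose that, for some real numbers $N_k\to\infty$, the finite limits*

$$\lambda(a)=\lim_k\frac{|f_k(a)|}{N_k}\quad(a\in A),\qquad \mu(b)=\lim_k\frac{|g_k(b)|}{N_k}\quad(b\in B)$$

*exist and satisfy:*

*(a) $\sum_i\lambda(y_i)=\sum_i\mu(z_i)=\infty$;*

*(b) the additive groups $G_\lambda,G_\mu$ generated by $\lambda(A)$ and $\mu(B)$ meet only in $0$.*

*Then $x$ is ultimately periodic.*

The idea is that, after rescaling by $N_k$, the two factorisations of $x$ become two tilings of the half-line. Letters of weight $0$, which in the application are the slowly growing or erased ones, collapse to endpoints of tiles. They need no separate treatment, because by (b) every positive endpoint of one tiling is interior to a tile of the other.

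*Proof.* Extend $\lambda$ and $\mu$ additively to finite words.

**Tiles.** For each prefix $va$ of $y$ with $a\in A$ and $\lambda(a)>0$, call the open interval $(\lambda(v),\lambda(va))$ a *$y$-tile of type $a$*. It is the limiting position, after rescaling, of the block $f_k(a)$ that follows the prefix $f_k(v)$ of $x$. By (a), every positive real outside $G_\lambda$ lies in a $y$-tile. Two $y$-tiles of the same type differ by a translation in $G_\lambda$. Define $z$-tiles likewise, using $\mu$.

Only finitely many tiles have a type that occurs finitely often in their tiling. Fix $t_0>0$ to the right of all of them.

**Copies.** For a compact interval $U\subset(0,\infty)$, let $W_k(U)$ be the factor of $x$ occupying the integer positions in $N_kU$. If $V$ is a translate of $U$, say that $U$ *has a copy at $V$* if, for all large $k$, the word $W_k(U)$ occurs in $x$ at a position $(\min V+o(1))N_k$. Clearly $U$ has a copy at $U$. We use the following rule.

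> $(*)$ Let $I$ and $I+d$ be tiles of the same type in the same tiling. If $U$ has a copy at $V\subset I$, then $U$ has a copy at $V+d$.

Indeed, $V$ is compact and $I$ is open, so for large $k$ the given occurrence lies inside the block corresponding to $I$. The block corresponding to $I+d$ is the same word, shifted by $(d+o(1))N_k$.

Call $U$ *flat* if the least period of $W_k(U)$ is $o(N_k)$.

**Step 1. Every $t\ge t_0$ is interior to a flat interval.**

By (b), $t$ does not belong to both groups. By symmetry, assume $t\notin G_\lambda$. Then $t$ lies in a $y$-tile $I$. Choose $\eta>0$ with $[t-2\eta,t+2\eta]\subset I$.

Since $t\ge t_0$, there are infinitely many distinct $y$-tiles $I+d_1,I+d_2,\dots$ of the same type as $I$, with $d_j\in G_\lambda$. By (b), at most one of the points $t+d_j$ lies in $G_\mu$. Passing to a subsequence, we may assume that they all lie in $z$-tiles of a single type. Fix a $z$-tile $J$ of this type, and write the tile containing $t+d_j$ as $J+e_j$, with $e_j\in G_\mu$.

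The numbers $r_j=e_j-d_j$ are bounded, since $t-r_j\in J$. They are pairwise distinct, since $r_i=r_j$ gives $d_i-d_j=e_i-e_j\in G_\lambda\cap G_\mu$. Passing to a further subsequence and renumbering, assume that $(r_j)$ converges and that $|r_j-r_1|\le\eta$ for all $j$.

Choose a compact interval $U\subseteq[t-\eta,t+\eta]$, with $t$ in its interior, such that $U+d_1\subset J+e_1$. For each $j$, apply $(*)$ three times.

1. Since $U\subset I$, moving from $I$ to $I+d_1$ gives a copy of $U$ at $U+d_1$. This interval lies in $J+e_1$.
2. Moving from $J+e_1$ to $J+e_j$ gives a copy at $U+d_1+e_j-e_1=U+(r_j-r_1)+d_j$. This interval lies in $I+d_j$.
3. Moving from $I+d_j$ back to $I$ gives a copy at $U+(r_j-r_1)$.

So for fixed $i\ne j$ and large $k$, the word $W_k(U)$ has two occurrences at distance $(|r_i-r_j|+o(1))N_k$. This distance is positive, so it is a period. As $|r_i-r_j|$ can be made arbitrarily small, $U$ is flat.

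**Step 2. Every interval $[t_0,t_1]$ is flat.**

Subintervals of flat intervals are flat. If the interiors of two flat intervals meet, the corresponding factors overlap in at least a fixed positive multiple of $N_k$ positions for large $k$, while their least periods are $o(N_k)$. By Lemma 1, their union is flat. By Step 1 and compactness, $[t_0,t_1]$ is covered by the interiors of finitely many flat intervals. Merging overlapping ones proves the claim.

**Step 3. The word $x$ is ultimately periodic.**

By (a), some letter $c$ with $\lambda(c)>0$ occurs infinitely often in $y$. Write $y=uy'$, where $\lambda(u)>t_0$ and $y'$ begins with $c$. Let

$$S=\{s\in A^*: sc\text{ is a prefix of }y'\},$$

and take the finite subset $S_0$ given by Lemma 2. Note that $S_0$ does not depend on $k$. Choose $t_1>t_0$ larger than $\lambda(usc)$ for every $s\in S_0$.

By Step 2 we can fix one $k$ so large that:

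- $W_k([t_0,t_1])$ has a period $p\le|f_k(c)|$;
- for every $s\in S_0$, the occurrence of $f_k(sc)$ at position $|f_k(u)|$ lies within that factor.

Let $w$ be the prefix of $f_k(c)$ of length $p$, and let $s\in S_0$. The word $f_k(sc)$ begins with $w$ and has period $p$, so it is a prefix of $w^\omega$. The suffix of $w^\omega$ that follows $f_k(s)$ has period $p$ and begins with $f_k(c)$, hence with $w$. It therefore equals $w^\omega$. Thus

$$f_k(s)\,w^\omega=w^\omega\qquad(s\in S_0).$$

By Lemma 2 this holds for every $s\in S$. Since $S$ contains arbitrarily long prefixes of $y'$, and $f_k(y')$ is infinite, we get $f_k(y')=w^\omega$. Hence $x=f_k(u)\,w^\omega$. ∎

## 5. Proof of Theorem B and of the Main Theorem

Write $x=\varphi(y)=\psi(z)$, where $\varphi,\psi$ are codings and $y=h(y)$, $z=g(z)$ are generated as in Section 2 by morphisms of spectral radii $\alpha,\beta$. By (1) we have $\alpha,\beta\ge1$. Independence then gives $\alpha,\beta>1$ and $\log\alpha/\log\beta\notin\mathbb Q$.

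**Limiting lengths.** Replacing $h$ by a power replaces $\alpha$ by the same power, leaves $y$ unchanged and preserves independence. By Perron–Frobenius, we may therefore assume that $\alpha$ is the only eigenvalue of maximal modulus of the incidence matrix $M$ of $h$.

Let $D+1$ be the size of the largest Jordan block for $\alpha$, and put $L_n=n^D\alpha^n$. The Jordan form shows that $M^n/L_n$ converges to a nonzero matrix, which is necessarily nonnegative. Taking column sums, the limits

$$\lambda(b)=\lim_n|h^n(b)|/L_n$$

exist and are not all zero. Since $L_{n+1}/L_n\to\alpha$, we have $\lambda(h(v))=\alpha\lambda(v)$ for every word $v$. A prefix $u$ of $y$ containing every letter has $\lambda(u)>0$, so the prefixes $h^n(u)$ have weights $\alpha^n\lambda(u)\to\infty$. Thus $\sum_i\lambda(y_i)=\infty$.

In the same way, after replacing $g$ by a power, we obtain $L'_m=m^{D'}\beta^m$ and limits $\nu(b)=\lim_m|g^m(b)|/L'_m$ with $\sum_i\nu(z_i)=\infty$.

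**Every ratio of scales occurs.** Let $R$ be the set of $\rho\in(0,\infty)$ such that $L'_{m_k}/L_{n_k}\to\rho$ for some $m_k,n_k\to\infty$. This set is closed in $(0,\infty)$. It is nonempty, because the least $m$ with $L'_m\ge L_n$ satisfies $1\le L'_m/L_n\le\beta+o(1)$ as $n\to\infty$.

Shifting $m_k$ or $n_k$ by $\pm1$ shows that $R$ is invariant under multiplication by $\alpha^{\pm1}$ and $\beta^{\pm1}$. These numbers generate a dense subgroup of $(0,\infty)$, since $\log\alpha/\log\beta$ is irrational. Hence $R=(0,\infty)$.

**Choosing the ratio.** The additive groups $G_\lambda$ and $G_\nu$ generated by the values of $\lambda$ and $\nu$ are countable. Choose $\rho>0$ that is not a quotient of an element of $G_\lambda$ by a nonzero element of $G_\nu$. Then $G_\lambda\cap\rho G_\nu=\{0\}$. Take $m_k,n_k\to\infty$ with $L'_{m_k}/L_{n_k}\to\rho$. Proposition 3 now applies with

$$f_k=\varphi\circ h^{n_k},\qquad g_k=\psi\circ g^{m_k},\qquad N_k=L_{n_k},\qquad\mu=\rho\nu .$$

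So $x$ is ultimately periodic. This proves Theorem B. ∎

Finally, a common non-erasing transduct as in the Main Theorem is both $\alpha$-substitutive and $\beta$-substitutive by Theorem A. By Theorem B it is ultimately periodic. ∎
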